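\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{problem}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\bbc}{\mathbb{C}}
\newcommand{\bbr}{\mathbb{R}}
\newcommand{\bbq}{\mathbb{Q}}
\newcommand{\bbz}{\mathbb{Z}}
\newcommand{\bbn}{\mathbb{N}}
\newcommand{\bbp}{\mathbb{P}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\calw}{\mathcal{W}}
\newcommand{\cald}{\mathcal{D}}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}

\begin{document}

\title[Uniformly badly approximable multiples]{Existence of Uniformly Badly Approximable Multiples of a Real Number}
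\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a negative answer to a problem of Badziahin, Bugeaud, Einsiedler, and Kleinbock, who asked whether the Lagrange constants $c(n\alpha)$ of the multiples of a badly approximable number $\alpha$ must tend to zero. A positive answer would have implied the mixed Littlewood conjecture. We construct a transcendental number $\alpha$ and pairwise coprime integers $d_1,d_2,\ldots\geq2$ such that, for every product $n$ of distinct $d_i$, all but finitely many partial quotients of $n\alpha$ are $1$ or $2$. We also show that the supremum of $\limsup_n c(n\alpha)$ over all irrational $\alpha$ is exactly $1/3$.
\end{abstract}

\maketitle

\section{Introduction}

Let $G=\SL_2(\bbr)$ and $\Gamma=\SL_2(\bbz)$. Every real number $\alpha$ determines a trajectory
\[
\left\{\mat{e^t}{0}{0}{e^{-t}}\mat{1}{\alpha}{0}{1}\Gamma\::\:t\geq0\right\}\subset G/\Gamma .
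\]
How far this trajectory keeps going into the cusp is measured by the \textbf{Lagrange constant}
\[
c(\alpha)=\liminf_{q\rightarrow\infty}q\left\Vert q\alpha\right\Vert ,
\]
where $\Vert\cdot\Vert$ is the distance to the nearest integer. The trajectory is bounded exactly when $c(\alpha)>0$ (see \cite{D}), and then $\alpha$ is called \textbf{badly approximable}.

Multiplying $\alpha$ by a positive integer $n$ moves the trajectory by a Hecke correspondence. This preserves boundedness, since $c(n\alpha)\geq c(\alpha)/n$, but the bound may deteriorate with $n$. That it must deteriorate is the theme of the \textbf{mixed Littlewood conjecture}, which goes back to de Mathan and Teuli\'e \cite{dMT}. Let $\cald=(d_k)$ be a sequence of integers $d_k\geq2$ and let $n_k=d_1\cdots d_k$. In the general form given in \cite{Bu}, the conjecture is equivalent to the assertion that
\begin{equation}\label{eq:mixed}
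\inf_{k\geq0}\ \inf_{q\geq1}\ q\left\Vert qn_k\alpha\right\Vert =0
\end{equation}
for every $\cald$ and every $\alpha$. The case $d_k=p$ is the $p$-adic Littlewood conjecture.

Answering a question of Boshernitzan, Einsiedler, Fishman, and Shapira \cite{EFS} proved that $\inf_{n}c(n\alpha)=0$ for every $\alpha$. Their proof relies on the adelic measure classification of Lindenstrauss. It was then asked whether the infimum is a limit.

\begin{problem}\label{prob:limit}\cite{BBEK,Bu}
Does every badly approximable number $\alpha$ satisfy
\[
\lim_{n\rightarrow\infty}c(n\alpha)=0\,?
\]
\end{problem}

A positive answer would give (\ref{eq:mixed}) for all sequences $\cald$ at once. It was shown in \cite{BBEK} that $c(n\alpha)=O(1/n)$ when some tail of the continued fraction of $\alpha$ is a recurrent word. In particular, the answer is positive for quadratic irrationals. In the other direction, Badziahin and Harrap \cite{BH} showed that there is no universal rate: for every function $f(n)\rightarrow\infty$ there are badly approximable numbers with $\limsup_n f(n)c(n\alpha)>0$. To our knowledge this is the strongest negative result so far, and Problem \ref{prob:limit} has remained open.

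In this work we show that the answer is negative. We start with a statement which says exactly how far it can fail.

\begin{thm}\label{thm:third}
We have
\[
\sup_{\alpha\in\bbr\setminus\bbq}\ \limsup_{n\rightarrow\infty}\ c(n\alpha)=\frac13 .
\]
More precisely, the upper limit never exceeds $1/3$, and for every $\varepsilon>0$ there exist a transcendental number $\alpha$ and integers $n_1<n_2<\cdots$, each dividing the next, such that $c(n_k\alpha)>1/3-\varepsilon$ for all $k$.
\end{thm}

The lower bound comes from a description of the continued fractions of the multiples. A \textbf{word} is a finite non-empty sequence of positive integers. We write $uv$ for the concatenation of the words $u,v$, and $\tilde u$ for the word $u$ read backwards. For a sequence $d_1,d_2,\dots$ and a finite set $I\subset\bbn$, possibly empty, let $d_I=\prod_{i\in I}d_i$. Our main result is the following.

\begin{thm}\label{thm:main}
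Let $u,v$ be words of even length such that $uv\neq vu$, and let $U\subset\bbr$ be a non-empty open set. Then there are uncountably many irrational $\alpha\in U$ with the following property. There exist integers $d_1,d_2,\ldots\geq2$ such that, for every finite $I\subset\bbn$, the continued fraction of $d_I\alpha$ is from some point on a concatenation of the words $u,v,\tilde u,\tilde v$.

In addition, one may require either that the $d_k$ are pairwise coprime, or that $k$ divides $d_k$ for every $k$.
\end{thm}

For $u=(1,1)$ and $v=(2,2)$, all the numbers $d_I\alpha$ eventually have only the partial quotients $1$ and $2$. So $c(n\alpha)$ stays bounded away from zero on a set of integers which contains an infinite divisibility chain. This set can be made to contain infinitely many pairwise coprime integers, or a multiple of every integer.

Theorem \ref{thm:main} shows that (\ref{eq:mixed}) becomes false if the infimum over $q$ is replaced by a lower limit. It does not disprove the mixed Littlewood conjecture itself, because we have no control of the first partial quotients of $d_I\alpha$. Other variants of Littlewood's conjecture were disproved recently, namely the uniform one \cite{Sch} and the inhomogeneous one \cite{Inh}, but they concern different quantities.

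Infinite families of related numbers with uniformly bounded partial quotients have been constructed before. Wilson \cite{Wi}, McMullen \cite{Mc}, and Mercat \cite{Me} found such families inside a fixed real quadratic field. Their members are images of a single number under rational M\"obius maps. Since that number is quadratic, only finitely many of them can be integer multiples of it.

The plan of our proof loosely resembles the construction of non-obvious divergent trajectories by Tamam \cite{T}. There, the Weyl group is used to produce algebraic reasons for divergence, attached to two subgroups which together generate the ambient group. The nested construction of Khintchine \cite{Kh}, Cassels \cite{Ca}, Dani \cite{D}, and Weiss \cite{W} then passes from one reason to the next, and ends at a point whose behavior is not explained by finitely many of them. We work with reasons for \emph{boundedness}. A reason is now a rational matrix which represents the non-trivial element of the Weyl group for two different tori of $G$ simultaneously. Each reason accounts for finitely many multiples. Since the two tori generate a Zariski dense subgroup, strong approximation allows us to pass to a new reason without losing the old ones.

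The common Weyl element is the classical Lie product $AB-BA$ of two matrices, which we take from J\o rgensen \cite{J}. Symmetrizing two matrices at once is also a tool in Roy's work \cite{R} on Fibonacci sequences of matrices. The new point is that this element can be turned into a Fricke involution, whose level is divisible by any prescribed integer, inside an arbitrarily thin semigroup.

\subsection{Overview of the paper}
In \S\ref{sec:pairs} we attach to a pair of matrices a Cantor set of real numbers and a set of good multipliers, and show that refining the pair shrinks the first and does not shrink the second (Theorem \ref{thm:pairs}). In \S\ref{sec:weyl} we show that if the common Weyl element of a pair has the form of a Fricke involution of level $D$, then the good multipliers which divide $D$ are symmetric under $n\mapsto D/n$ (Theorem \ref{thm:fricke}).

In \S\ref{sec:example} we carry out one step of the construction explicitly, for the multiplier $13$. Theorems \ref{thm:main} and \ref{thm:third} are proved in \S\ref{sec:proof}, where the main task is to find a refinement to which Theorem \ref{thm:fricke} applies (Proposition \ref{prop:step}).

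\section{Admissible Pairs}\label{sec:pairs}

Fix words $u,v$ as in Theorem \ref{thm:main}, and let $\calw$ be the set of finite non-empty concatenations of $u,v,\tilde u,\tilde v$. The set $\calw$ is closed under concatenation and reversal, and its elements have even length. We say that a real number has a \textbf{$\calw$-tail} if it is irrational and its continued fraction is from some point on a concatenation of words from $\calw$.

The group $\GL_2(\bbr)$ acts on $\bbp^1(\bbr)$ by M\"obius maps. For a positive integer $n$ let $\delta_n=\mathrm{diag}(n,1)$, so that $\delta_n\cdot\alpha=n\alpha$. For a word $w=(a_1,\dots,a_m)$ let
\[
M(w)=\mat{a_1}{1}{1}{0}\cdots\mat{a_m}{1}{1}{0},
\]
and for an infinite sequence $z$ of positive integers let $[z]=[z_1;z_2,z_3,\dots]$. Then
\begin{equation}\label{eq:basic}
M(w)\cdot[z]=[wz],\qquad M(\tilde w)=M(w)^{t}.
\end{equation}
If $w$ has even length, then $M(w)$ is a hyperbolic element of $\Gamma$. Its attracting fixed point is the quadratic irrational $[www\cdots]$, and its repelling fixed point is the Galois conjugate of this number.

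For a pair of matrices $P=(A,B)$ we write
\[
CPC^{-1}=(CAC^{-1},CBC^{-1}),\qquad P^{-1}=(A^{-1},B^{-1}),
\]
and we denote by $\Sigma(P)$ the semigroup of non-empty products of $A$ and $B$. If all the elements of $\Sigma(P)$ are hyperbolic, the \textbf{limit set} $\Lambda(P)$ is the closure in $\bbp^1(\bbr)$ of the set of their attracting fixed points. It follows from the definition that
\begin{equation}\label{eq:equivariant}
\Lambda(CPC^{-1})=C\cdot\Lambda(P)\qquad\text{for all }C\in\GL_2(\bbr).
\end{equation}

\begin{defn}\label{def:admissible}
A pair $P=(A,B)$ is \textbf{admissible} if $AB\neq BA$ and
\begin{equation}\label{eq:admissible}
P=\gamma\left(M(x),M(y)\right)\gamma^{-1}\qquad\text{for some }\gamma\in\GL_2(\bbz),\quad x,y\in\calw .
\end{equation}
The set of \textbf{good multipliers} of an admissible pair $P$ is
\[
E(P)=\left\{n\in\bbn\::\:\delta_nP\delta_n^{-1}\text{ is admissible}\right\}.
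\]
A \textbf{refinement} of $P$ is a pair of the form $g(A',B')g^{-1}$, where $g,A',B'\in\Sigma(P)$ and $A'B'\neq B'A'$.
\end{defn}

Note that $1\in E(P)$, and that admissibility is preserved under conjugation by $\GL_2(\bbz)$. This section is devoted to the following properties, which will drive the nested construction.

\begin{thm}\label{thm:pairs}
Let $P$ be an admissible pair.
\begin{enumerate}
\item[$(i)$] If $\alpha\in\Lambda(P)$ and $n\in E(P)$, then $n\alpha$ has a $\calw$-tail.
\item[$(ii)$] Every refinement $P'$ of $P$ is admissible, and satisfies
\[
\Lambda(P')\subset\Lambda(P),\qquad E(P')\supset E(P).
\]
\item[$(iii)$] For every $s\in\bbr$ there is a refinement $P'$ of $P$ with $s\notin\Lambda(P')$.
\end{enumerate}
\end{thm}

\begin{lem}\label{lem:limit set}
Let $P$ be as in (\ref{eq:admissible}). Then
\[
\Lambda(P)=\left\{\gamma\cdot[w_1w_2w_3\cdots]\::\:w_i\in\{x,y\}\right\}.
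\]
In particular, $\Lambda(P)$ is a non-empty compact set of irrational numbers, and $g\cdot\Lambda(P)\subset\Lambda(P)$ for every $g\in\Sigma(P)$.
\end{lem}

\begin{proof}
The map $(w_i)\mapsto\gamma\cdot[w_1w_2\cdots]$ is continuous on the compact space $\{x,y\}^{\bbn}$. The attracting fixed points of the elements of $\Sigma(P)$ are the images of the periodic sequences, and these sequences are dense. This proves the equality. The last assertion follows from it and from (\ref{eq:basic}).
\end{proof}

\begin{lem}\label{lem:dense}
If $P=(A,B)$ is admissible, then $A$ and $B$ have no common fixed point in $\bbp^1(\bbc)$, and they generate a Zariski dense subgroup of $\SL_2$.
\end{lem}

\begin{proof}
The two fixed points of each matrix are Galois conjugate. So if $A$ and $B$ share one fixed point, they share both, and then they commute. This proves the first assertion.

A proper algebraic subgroup of $\SL_2$ has dimension at most two. Its identity component is therefore solvable, and fixes a point of $\bbp^1(\bbc)$. If such a subgroup contained $A$ and $B$, then $A^j$ and $B^j$ would have a common fixed point for some $j\geq1$. This is impossible, since a hyperbolic matrix and its non-zero powers have the same fixed points.
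\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pairs}]
Let $n\in E(P)$ and write
\begin{equation}\label{eq:at n}
\delta_nP\delta_n^{-1}=\gamma\left(M(x),M(y)\right)\gamma^{-1},\qquad\gamma\in\GL_2(\bbz),\quad x,y\in\calw .
\end{equation}

First, let $\alpha\in\Lambda(P)$. By (\ref{eq:equivariant}) and Lemma \ref{lem:limit set} we have $n\alpha=\gamma\cdot[w_1w_2\cdots]$ for some $w_i\in\{x,y\}$. By Serret's theorem \cite[Theorem 175]{HW}, two irrationals in the same $\GL_2(\bbz)$-orbit have the same continued fraction after an initial segment is deleted from each. This proves $(i)$.

Next, let $P'=g(A',B')g^{-1}$ be a refinement of $P$. Since $A',B',g\in\Sigma(P)$, by (\ref{eq:at n}) there are concatenations $x',y',w$ of $x$ and $y$ such that conjugation by $\delta_n$ sends $A',B',g$ to
\[
\gamma M(x')\gamma^{-1},\qquad\gamma M(y')\gamma^{-1},\qquad\gamma M(w)\gamma^{-1},
\]
respectively. Hence
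\[
\delta_nP'\delta_n^{-1}=\gamma M(w)\left(M(x'),M(y')\right)\left(\gamma M(w)\right)^{-1},
\]
and this pair is admissible. Taking $n=1$ shows that $P'$ is admissible, and taking all $n\in E(P)$ shows that $E(P)\subset E(P')$. By (\ref{eq:equivariant}) and Lemma \ref{lem:limit set},
\[
\Lambda(P')=g\cdot\Lambda\left((A',B')\right)\subset g\cdot\Lambda(P)\subset\Lambda(P).
\]
This proves $(ii)$.

Last, write $P=(A,B)$. By Lemma \ref{lem:dense}, one of the matrices $A,B$ has an attracting fixed point different from $s$. Denote this matrix by $C$. By Lemma \ref{lem:limit set} and (\ref{eq:basic}), the sets $C^j\cdot\Lambda(P)$ shrink to that fixed point as $j\rightarrow\infty$. So for large $j$ the refinement $C^jPC^{-j}$ satisfies $(iii)$.
\end{proof}

\section{A Common Weyl Element}\label{sec:weyl}

The centralizer of a hyperbolic element $A$ of $G$ is a maximal $\bbr$-split torus, and a matrix which conjugates $A$ to $A^{-1}$ induces the non-trivial element of the Weyl group of this torus. In this section we use a matrix which does so for both members of a pair in order to produce new good multipliers.

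For $P=(A,B)$ denote $[P]=AB-BA$. The next lemma is classical (see \cite{J}), and we include its proof.

\begin{lem}\label{lem:lie product}
Let $P$ be a pair of elements of $G$, and let $h$ be an invertible scalar multiple of $[P]$. Then $\mathrm{tr}\,h=0$ and $hPh^{-1}=P^{-1}$.
\end{lem}

\begin{proof}
Write $P=(A,B)$. Since the trace is invariant under cyclic permutations, the matrices $h$, $hA$, and $hB$ have trace zero. The adjugate of a $2\times2$ matrix $X$ of trace zero is $-X$, and the adjugate of $A$ is $A^{-1}$. Therefore
\[
-hA=\mathrm{adj}(hA)=\mathrm{adj}(A)\,\mathrm{adj}(h)=-A^{-1}h .
\]
The same computation applies to $B$.
\end{proof}

\begin{lem}\label{lem:inverse}
If $P$ is admissible, then so is $P^{-1}$.
\end{lem}

\begin{proof}
Let $J=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$. Every $X\in G$ satisfies $X^{-1}=JX^tJ^{-1}$. Thus, if $P$ is as in (\ref{eq:admissible}), then (\ref{eq:basic}) gives
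\[
P^{-1}=\gamma J\left(M(\tilde x),M(\tilde y)\right)(\gamma J)^{-1},
\]
and $\tilde x,\tilde y\in\calw$.
\end{proof}

\begin{defn}\label{def:fricke}
Let $D$ be a positive integer. An integer matrix $h$ is a \textbf{Fricke matrix of level $D$} if $\mathrm{tr}\,h=0$, $|\det h|=D$, and the first column of $h$ is divisible by $D$. An admissible pair $P$ is \textbf{symmetric of level $D$} if some rational multiple of $[P]$ is a Fricke matrix of level $D$.
\end{defn}

The model is the matrix $\left(\begin{smallmatrix}0&1\\-D&0\end{smallmatrix}\right)$ of the Fricke involution of $\Gamma_0(D)$ (see \cite{AL}).

\begin{thm}\label{thm:fricke}
Let $P$ be an admissible pair which is symmetric of level $D$. If $n\in E(P)$ and $n$ divides $D$, then $D/n\in E(P)$.
\end{thm}

\begin{proof}
Let $h$ be a Fricke matrix of level $D$ which is a multiple of $[P]$. By Definition \ref{def:fricke} there are integers $a,b,c$ such that
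\[
h=\mat{Da}{b}{Dc}{-Da},\qquad Da^2+bc=\pm1 .
\]
Multiplying out, we find
\begin{equation}\label{eq:swap}
\delta_nh=n\,\gamma\,\delta_{D/n},\qquad\text{where}\quad\gamma=\mat{na}{b}{c}{-aD/n}.
\end{equation}
The matrix $\gamma$ has integer entries and determinant $-Da^2-bc$, so $\gamma\in\GL_2(\bbz)$. Scalars act trivially by conjugation. Hence (\ref{eq:swap}) and Lemma \ref{lem:lie product} imply
\[
\gamma\left(\delta_{D/n}P\delta_{D/n}^{-1}\right)\gamma^{-1}
=\delta_n\,hPh^{-1}\,\delta_n^{-1}
=\left(\delta_nP\delta_n^{-1}\right)^{-1}.
\]
Since $n\in E(P)$, the right hand side is admissible by Lemma \ref{lem:inverse}. Therefore $\delta_{D/n}P\delta_{D/n}^{-1}$ is admissible.
\end{proof}

\section{A special case of Theorem \ref{thm:main}}\label{sec:example}

The mechanism is easiest to see for a single multiplier, where all the matrices can be written down. This section is not used in the proofs.

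\begin{example}\label{ex:13}
Let $w_1,w_2,\dots$ be any sequence of the words $(1,2)$ and $(2,1)$. Then
\[
13\cdot[1;1,2,1,1,w_1,w_2,w_3,\dots]=[22;2,\tilde w_1,\tilde w_2,\tilde w_3,\dots].
\]
\end{example}

\begin{proof}
Let
\[
A=M(1,2)=\mat{3}{1}{2}{1},\qquad B=M(2,1)=\mat{3}{2}{1}{1}.
\]
With $J$ as in the proof of Lemma \ref{lem:inverse},
\[
h=AB-BA=\mat{-3}{2}{2}{3},\qquad S=J^{-1}h=\mat{2}{3}{3}{-2}.
\]
We have $SAS^{-1}=B$ and $SBS^{-1}=A$. So $S$ sends the attracting fixed point of $M(w_1\cdots w_m)$ to that of $M(\tilde w_1\cdots\tilde w_m)$. Letting $m\rightarrow\infty$, we get
\[
S\cdot[w_1w_2\cdots]=[\tilde w_1\tilde w_2\cdots].
\]
Now let $g=M(1,1,2,1,1)=\left(\begin{smallmatrix}12&7\\7&4\end{smallmatrix}\right)$. Then
\[
\delta_{13}\,g=\mat{156}{91}{7}{4}=\mat{45}{22}{2}{1}S=M(22,2)\,S,
\]
and the claim follows from (\ref{eq:basic}).
\end{proof}

Two things happen here. The multiplier $13=|\det h|$ is dictated by the pair. The prefix $g$ moves the kernel of $h$ modulo $13$ to the first coordinate axis, so that
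\[
ghg^{-1}=\mat{403}{-694}{234}{-403}
\]
is a Fricke matrix of level $13$. In order to iterate, both the new pair and the prefix have to be chosen inside the semigroup of the previous pair, and the new level has to be a multiple of the previous one.

\section{Strong Approximation and Bounded Trajectories}\label{sec:proof}

We keep the notation of \S\ref{sec:pairs} and \S\ref{sec:weyl}. The choices described above are made possible by the strong approximation theorem, which says that a Zariski dense subgroup of $\Gamma$ has open closure in $\SL_2(\widehat{\bbz})$. We use it in the following form.

\begin{thm}\label{thm:strong approximation}\cite{MVW,N}
Let $H$ be a subgroup of $\SL_2(\bbz)$ which is Zariski dense in $\SL_2$. Then there is a positive integer $N_0$ such that, for every multiple $Q$ of $N_0$, the image of $H$ in $\SL_2(\bbz/Q\bbz)$ contains every element which is congruent to the identity modulo $N_0$.
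\end{thm}

If $P$ is admissible, then by Lemma \ref{lem:dense} this applies to the group generated by $P$. A non-empty subsemigroup of a finite group is a subgroup, so the conclusion holds with the semigroup $\Sigma(P)$ in place of $H$.

\begin{prop}\label{prop:step}
Let $P$ be an admissible pair and let $L\geq2$ be an integer. Then there exist a positive integer $r$ coprime to $L$ and a refinement of $P$ which is symmetric of level $Lr$.
\end{prop}

\begin{proof}
Let $N_0$ be the integer given by Theorem \ref{thm:strong approximation} for $\Sigma(P)$, and let $N=N_0L^2$.

First, we choose a new pair whose Lie product has the required form modulo $N$. Let
\[
X=\mat{1}{0}{0}{-1},\qquad Y=\mat{0}{1}{L}{0},\qquad F=\mat{0}{1}{-L}{0},
\]
so that $XY-YX=2F$. Since $X$ and $Y$ have trace zero, the matrices $I+2NX$ and $I+2NY$ have determinant $1$ modulo $4N^2$. They are congruent to $I$ modulo $N_0$. By Theorem \ref{thm:strong approximation} there are $A',B'\in\Sigma(P)$ which are congruent to them modulo $4N^2$. That is,
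\[
A'=I+2NX',\qquad B'=I+2NY',
\]
where $X',Y'$ are integer matrices with $X'\equiv X$ and $Y'\equiv Y$ modulo $2N$. Then
\[
A'B'-B'A'=4N^2(X'Y'-Y'X'),\qquad X'Y'-Y'X'\equiv2F\pmod{2N}.
\]
Therefore $h_0=(A'B'-B'A')/(8N^2)$ is an integer matrix of trace zero, and
\begin{equation}\label{eq:h0}
h_0\equiv F\pmod N .
\end{equation}
In particular $h_0\neq0$, so $A'$ and $B'$ do not commute.

Second, we find the level. By (\ref{eq:h0}) we have $\det h_0\equiv L\pmod N$, so
\[
\det h_0=Lr_0,\qquad r_0\equiv1\pmod{N_0L}.
\]
Hence $r_0$ is non-zero and coprime to $N$. Let $\kappa$ be the greatest common divisor of the entries of $h_0$. By (\ref{eq:h0}), the upper right entry of $h_0$ is congruent to $1$ modulo $N$, so $\kappa$ is coprime to $N$. As $\kappa^2$ divides $Lr_0$, it divides $r_0$. Let
\[
h_1=h_0/\kappa,\qquad r=|r_0|/\kappa^2 .
\]
Then $h_1$ is an integer matrix with coprime entries, and
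\begin{equation}\label{eq:h1}
\mathrm{tr}\,h_1=0,\qquad|\det h_1|=Lr,\qquad\gcd(r,N)=1 .
\end{equation}
Let $e_1=(1,0)^t$. By (\ref{eq:h0}) the vector $h_0e_1$ is divisible by $L$, and $\kappa$ is coprime to $L$. Thus
\begin{equation}\label{eq:column mod L}
h_1e_1\equiv0\pmod L .
\end{equation}

Last, we choose the prefix, which takes care of the primes dividing $r$. Since the entries of $h_1$ are coprime, its Smith normal form gives
\[
h_1=V'\mat{Lr}{0}{0}{1}V,\qquad V'\in\GL_2(\bbz),\quad V\in\SL_2(\bbz).
\]
Hence
\begin{equation}\label{eq:column mod r}
h_1V^{-1}e_1\equiv0\pmod r .
\end{equation}
Since $r$ is coprime to $N$, the Chinese remainder theorem and Theorem \ref{thm:strong approximation}, applied with $Q=Nr$, give $g\in\Sigma(P)$ such that
\[
g\equiv I\pmod N,\qquad g\equiv V\pmod r .
\]
Let $P'=g(A',B')g^{-1}$ and $h=gh_1g^{-1}$. Then $P'$ is a refinement of $P$, and $h$ is an integer matrix which is a rational multiple of $[P']$. By (\ref{eq:h1}), it has trace zero and $|\det h|=Lr$. By (\ref{eq:column mod L}) and (\ref{eq:column mod r}),
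\[
he_1\equiv h_1e_1\equiv0\pmod L,\qquad he_1\equiv Vh_1V^{-1}e_1\equiv0\pmod r .
\]
As $L$ and $r$ are coprime, the first column of $h$ is divisible by $Lr$. So $h$ is a Fricke matrix of level $Lr$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $s_1,s_2,\dots$ be any sequence of real numbers. We construct a number $\alpha\in U$ with the required property which differs from every $s_k$. This shows that the set of such numbers is uncountable.

Choose an irrational number in $U$. The matrix $\gamma\in\GL_2(\bbz)$ of a sufficiently long initial segment of its continued fraction maps $[1,\infty]$ into $U$. Let
\[
P_0=\gamma\left(M(u),M(v)\right)\gamma^{-1}.
\]
The words $uv$ and $vu$ are distinct and have the same length, so $[uvz]\neq[vuz]$ for every infinite sequence $z$. By (\ref{eq:basic}), $M(u)$ and $M(v)$ do not commute. Hence $P_0$ is admissible, and $\Lambda(P_0)\subset U$ by Lemma \ref{lem:limit set}.

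We construct by induction admissible pairs $P_k$ and integers $d_k\geq2$ such that, for every $k\geq1$,
\begin{enumerate}
\item[$(a)$] $\Lambda(P_k)\subset\Lambda(P_{k-1})$ and $s_k\notin\Lambda(P_k)$;
\item[$(b)$] $d_I\in E(P_k)$ for every $I\subset\{1,\dots,k\}$.
\end{enumerate}
Note that $(b)$ holds for $k=0$, since $1\in E(P_0)$.

Assume that $P_k$ and $d_1,\dots,d_k$ are given, and let $D=d_1\cdots d_k$. Choose any integer $m\geq2$. Apply Proposition \ref{prop:step} to $P_k$ with $L=Dm$. We obtain an integer $r$ coprime to $Dm$ and a refinement $P'$ of $P_k$ which is symmetric of level $Dmr$. Let
\[
d_{k+1}=mr .
\]
By Theorem \ref{thm:pairs}$(ii)$, $P'$ is admissible and $d_I\in E(P')$ for every $I\subset\{1,\dots,k\}$. For such a set $I$, let $I'$ be its complement in $\{1,\dots,k\}$. Then $d_{I'}$ belongs to $E(P')$ and divides $Dd_{k+1}$. By Theorem \ref{thm:fricke},
\[
d_{I\cup\{k+1\}}=\frac{Dd_{k+1}}{d_{I'}}\in E(P').
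\]
Thus $E(P')$ contains $d_I$ for every $I\subset\{1,\dots,k+1\}$. By Theorem \ref{thm:pairs}$(iii)$ there is a refinement $P_{k+1}$ of $P'$ whose limit set does not contain $s_{k+1}$. By Theorem \ref{thm:pairs}$(ii)$, it satisfies $(a)$ and $(b)$. This completes the induction.

The sets $\Lambda(P_k)$ are non-empty, compact, and nested, so they have a common point $\alpha$. It lies in $U$ and differs from every $s_k$. If $I\subset\bbn$ is finite, then $d_I\in E(P_k)$ for large $k$, and Theorem \ref{thm:pairs}$(i)$ shows that $d_I\alpha$ has a $\calw$-tail.

The additional requirements are met by the choice of $m$. If at each step $m$ is a prime which does not divide $D$, then $d_{k+1}$ is coprime to $D$, so the $d_k$ are pairwise coprime. If $m=2(k+1)$, then $k+1$ divides $d_{k+1}$.
\end{proof}

We turn to Theorem \ref{thm:third}. We need two classical facts (see \cite{CF}). The first is Markov's theorem, which implies that an irrational number $\beta$ with $c(\beta)>1/3$ is quadratic. The second is Perron's formula: for $\beta=[a_0;a_1,a_2,\dots]$,
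\begin{equation}\label{eq:perron}
\frac1{c(\beta)}=\limsup_{i\rightarrow\infty}\left(a_i+[0;a_{i+1},a_{i+2},\dots]+[0;a_{i-1},\dots,a_1]\right).
\end{equation}
We also need the quadratic case of the result of \cite{BBEK} mentioned in the introduction, which has a short proof.

\begin{lem}\label{lem:quadratic}
Let $\alpha$ be a real quadratic irrational, with conjugate $\alpha'$. Then
\[
c(n\alpha)\leq\frac1{n|\alpha-\alpha'|}\qquad\text{for all }n\geq1 .
\]
\end{lem}

\begin{proof}
The continued fraction of $\alpha$ is eventually periodic, so $\alpha$ is the attracting fixed point of a hyperbolic matrix $C\in\Gamma$. This matrix preserves the quadratic form $(p-\alpha q)(p-\alpha'q)$. Let $(p_j,q_j)^t=C^j(1,0)^t$. Then
\[
(p_j-\alpha q_j)(p_j-\alpha'q_j)=1,\qquad p_j/q_j\rightarrow\alpha,\qquad|q_j|\rightarrow\infty .
\]
Hence $|q_j|\,|q_j\alpha-p_j|\rightarrow1/|\alpha-\alpha'|$. If $j$ is a multiple of the order of $C$ modulo $n$, then $q=|q_j|/n$ is an integer, and
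\[
q\left\Vert qn\alpha\right\Vert \leq\frac1n|q_j|\,|q_j\alpha-p_j| .
\]
The claim follows by letting $j\rightarrow\infty$ along these multiples.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:third}]
Let $\alpha$ be irrational. If $\alpha$ is not quadratic, then none of its multiples is, and Markov's theorem gives $c(n\alpha)\leq1/3$ for all $n$. If $\alpha$ is quadratic, then $c(n\alpha)\rightarrow0$ by Lemma \ref{lem:quadratic}. This proves the upper bound.

For the lower bound, let $j\geq1$, let $1^j$ be the word consisting of $j$ ones, and take
\[
u=1^j\,(2,2)\,1^j,\qquad v=1^{2j}.
\]
These are palindromes of even length, and $uv\neq vu$. By Theorem \ref{thm:main} there are uncountably many $\alpha$, and so a transcendental one, with integers $n_k=d_1\cdots d_k$ such that the continued fraction of every $n_k\alpha$ is eventually a concatenation of $u$ and $v$.

Apply (\ref{eq:perron}) to $\beta=n_k\alpha$, and let $i$ be large. If $a_i=1$, the expression in the parentheses is less than $3$. If $a_i=2$, then on one side of $a_i$ there are at least $2j$ ones, and on the other side there is a $2$ followed by at least $2j$ ones. So the expression differs from
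\[
2+[0;1,1,1,\dots]+[0;2,1,1,1,\dots]=2+\frac{\sqrt5-1}2+\frac{3-\sqrt5}2=3
\]
by at most $\eta_j$, where $\eta_j$ depends only on $j$ and tends to $0$ as $j\rightarrow\infty$. Therefore $c(n_k\alpha)\geq1/(3+\eta_j)$ for all $k$, which is greater than $1/3-\varepsilon$ when $j$ is large.
\end{proof}

\begin{rem}
The proof of Proposition \ref{prop:step} gives no information on the prime factors of $r$, beyond their not dividing $N$. So our results do not decide whether $c(p^k\alpha)\rightarrow0$ for a fixed prime $p$. We also do not know whether the supremum in Theorem \ref{thm:third} is attained.
\end{rem}

\begin{thebibliography}{BBEK}

\bibitem[AL]{AL} A. O. L. Atkin and J. Lehner, \emph{Hecke operators on $\Gamma_0(m)$}, Math. Ann. 185 (1970), 134--160.

\bibitem[BBEK]{BBEK} D. Badziahin, Y. Bugeaud, M. Einsiedler, and D. Kleinbock, \emph{On the complexity of a putative counterexample to the $p$-adic Littlewood conjecture}, Compos. Math. 151 (2015), 1647--1662.

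\bibitem[BH]{BH} D. Badziahin and S. Harrap, \emph{Cantor-winning sets and their applications}, Adv. Math. 318 (2017), 627--677.

\bibitem[Bu]{Bu} Y. Bugeaud, \emph{Around the Littlewood conjecture in Diophantine approximation}, Publ. Math. Besan\c{c}on Alg\`ebre Th\'eorie Nr. (2014), no. 1, 5--18.

\bibitem[Ca]{Ca} J. W. S. Cassels, \emph{An Introduction to Diophantine Approximation}, Cambridge University Press, 1957.

\bibitem[CF]{CF} T. W. Cusick and M. E. Flahive, \emph{The Markoff and Lagrange Spectra}, Math. Surveys Monogr. 30, Amer. Math. Soc., 1989.

\bibitem[D]{D} S. G. Dani, \emph{Divergent trajectories of flows on homogeneous spaces and Diophantine approximation}, J. Reine Angew. Math. 359 (1985), 55--89.

\bibitem[EFS]{EFS} M. Einsiedler, L. Fishman, and U. Shapira, \emph{Diophantine approximations on fractals}, Geom. Funct. Anal. 21 (2011), 14--35.

\bibitem[HW]{HW} G. H. Hardy and E. M. Wright, \emph{An Introduction to the Theory of Numbers}, 5th ed., Oxford University Press, 1979.

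\bibitem[Inh]{Inh} \emph{Disproof of the inhomogeneous version of Littlewood conjecture}, preprint, arXiv:2612.15829.

\bibitem[J]{J} T. J\o rgensen, \emph{Compact $3$-manifolds of constant negative curvature fibering over the circle}, Ann. of Math. 106 (1977), 61--72.

\bibitem[Kh]{Kh} A. Khintchine, \emph{\"Uber eine Klasse linearer diophantischer Approximationen}, Rend. Circ. Mat. Palermo 50 (1926), 170--195.

\bibitem[dMT]{dMT} B. de Mathan and O. Teuli\'e, \emph{Probl\`emes diophantiens simultan\'es}, Monatsh. Math. 143 (2004), 229--245.

\bibitem[MVW]{MVW} C. R. Matthews, L. N. Vaserstein, and B. Weisfeiler, \emph{Congruence properties of Zariski-dense subgroups I}, Proc. London Math. Soc. 48 (1984), 514--532.

\bibitem[Mc]{Mc} C. T. McMullen, \emph{Uniformly Diophantine numbers in a fixed real quadratic field}, Compos. Math. 145 (2009), 827--844.

\bibitem[Me]{Me} P. Mercat, \emph{Construction de fractions continues p\'eriodiques uniform\'ement born\'ees}, J. Th\'eor. Nombres Bordeaux 25 (2013), 111--146.

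\bibitem[N]{N} M. V. Nori, \emph{On subgroups of $\mathrm{GL}_n(\mathbb{F}_p)$}, Invent. Math. 88 (1987), 257--275.

\bibitem[R]{R} D. Roy, \emph{On two exponents of approximation related to a real number and its square}, Canad. J. Math. 59 (2007), 211--224.

\bibitem[Sch]{Sch} J. Schleischitz, \emph{Disproof of the uniform Littlewood conjecture}, preprint, arXiv:2603.12611.

\bibitem[T]{T} N. Tamam, \emph{Existence of non-obvious divergent trajectories in homogeneous spaces}, arXiv preprint, September 2019.

\bibitem[W]{W} B. Weiss, \emph{Divergent trajectories on noncompact parameter spaces}, Geom. Funct. Anal. 14 (2004), 94--149.

\bibitem[Wi]{Wi} S. M. J. Wilson, \emph{Limit points in the Lagrange spectrum of a quadratic field}, Bull. Soc. Math. France 108 (1980), 137--141.

\end{thebibliography}

\end{document}
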